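# Clique-free subgraphs of random graphs with large minimum degree: the sharp deletion bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gao and He proved that every triangle-free subgraph of $G(n,p)$ with minimum degree at least $(1/3+\gamma)pn$ maps to an Andrásfai or Vega graph after $O_\gamma(n/p)$ edge deletions. We extend this to all cliques. For $K_r$-free subgraphs with minimum degree at least $(\frac{2r-5}{2r-3}+\gamma)pn$, it suffices to delete
$$\gamma^{-O_r(1)}\max\{n/p,\ n^{4-r}p^{2-\binom r2}\}$$
edges. The order in $n$ and $p$ is best possible for $n^{-2/(r+1)}\le p=o(1)$. This answers a question of Allen, Böttcher, Kohayakawa and Roberts. The polynomial dependence on $\gamma$, which may tend to zero with $n$, is new even for triangles.

## 1. Introduction

Throughout, $r\ge3$ is fixed and $\theta_r=\frac{2r-5}{2r-3}$. Subgraphs $H\subseteq G(n,p)$ are spanning, and $|F|$ is the order of a graph $F$. We write $\operatorname{del}_q(H)$ for the least number of edge deletions that make $H$ $q$-partite.

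### Known results

We use three facts about dense graphs.

**(D1)** If $F$ is $K_r$-free and $\delta(F)>\theta_r|F|$, then $V(F)$ splits into $r-3$ independent sets and one set inducing a triangle-free graph (Goddard and Lyle [GL], Nikiforov [Ni]).

**(D2)** If $F$ is triangle-free and $\delta(F)>|F|/3$, then $F$ has a homomorphism to an Andrásfai or Vega graph $T$ (Brandt and Thomassé [BT]). One can choose $T$ so that $\delta(F)/|F|\le\frac13+\frac1{3L(T)}$ [GH, Lemmas 2.2 and 2.3]. Here $L(T)=3k-1$ for the $k$th Andrásfai graph, and $L(T)=27i-19-3\mu-3\nu$ for the Vega graph $\Upsilon_i^{\mu\nu}$.

**(D3)** Put
$$\alpha_{r,r-1}=\frac{3r-7}{3r-4},\qquad \alpha_{r,r}=\frac{19r-47}{19r-28},\qquad \alpha_{r,q}=\theta_r\quad(q\ge r+1).$$
Every $K_r$-free $F$ with $\delta(F)>\alpha_{r,q}|F|$ is $q$-colourable, and no smaller constant has this property [AES, BT, GL, Ni]. The value $\alpha_{3,3}=10/29$ is due to Häggkvist and Jin.

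For triangle-free $H\subseteq G(n,p)$, Allen, Böttcher, Kohayakawa and Roberts [ABKR] proved that $O_\gamma(n/p)$ deletions make $H$ bipartite if $\delta(H)\ge(2/5+\gamma)pn$, and boundedly colourable if $\delta(H)\ge(1/3+\gamma)pn$. They also showed that the order $n/p$ is optimal. Gao and He [GH] strengthened the second conclusion to a homomorphism to an Andrásfai or Vega graph with $L(T)\le1/(3\gamma)$. In both papers $\gamma$ is fixed, and the constants come from the sparse regularity lemma.

The authors of [ABKR] asked for analogous results when $r\ge4$. To my knowledge, the best previous bound in that case was $o(pn^2)$ deletions for $p\gg n^{-2/(r+1)}$, which follows from the KŁR theorem; see Conlon, Gowers, Samotij and Schacht [CGSS].

### New results

Define
$$\mu_s=n^{s-2}p^{\binom s2-1},\qquad \lambda=\min\{\mu_3,\mu_r\},\qquad D=\frac{pn^2}{\lambda}=\max\Big\{\frac np,\ n^{4-r}p^{2-\binom r2}\Big\}.$$
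The ratio $\mu_{s+1}/\mu_s=np^s$ is nonincreasing in $s$, so $\lambda\le\mu_s$ for all $3\le s\le r$.

**Theorem 1.** *There is $c=c(r)$ such that the following holds for all sequences $p\in(0,1]$, $\gamma\in(0,1/r]$ and $\alpha\in[\theta_r,\frac{r-2}{r-1})$. Asymptotically almost surely (a.a.s.), every $K_r$-free $H\subseteq G(n,p)$ with $\delta(H)\ge(\alpha+\gamma)pn$ becomes, after deleting at most $\gamma^{-c}D$ edges, a subgraph of a finite $K_r$-free graph $F$ with $\delta(F)>\alpha|F|$.*

Put $L_r(T)=L(T)+(r-3)\frac{2L(T)-1}{3}$, which is an integer. Let $\vee$ denote the join.

**Corollary 2.** *Fix $0<\gamma\le\frac1{(r-1)(2r-3)}$. There is $C_{r,\gamma}$ such that, for every $p=p(n)$, a.a.s. every $K_r$-free $H\subseteq G(n,p)$ with $\delta(H)\ge(\theta_r+\gamma)pn$ has, after deleting at most $C_{r,\gamma}D$ edges, a homomorphism to $K_{r-3}\vee T$. Here $T$ is an Andrásfai or Vega graph with*
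$$L_r(T)\le\frac1{(2r-3)\gamma}.$$
*If this last bound is doubled, one may take $C_{r,\gamma}=(2/\gamma)^c$ and let $\gamma$ depend on $n$.*

For $r=3$, the first assertion is the main theorem of [GH]. Theorem 1 gives more even for triangles. For example, if $np^2\to\infty$, then minimum degree $(\frac13+(np^2)^{-1/(2c)})pn$ already forces $\operatorname{del}_4(H)\le n^{3/2}$.

**Theorem 3.** *Fix $q\ge r-1$ and $0<\beta<\frac{r-2}{r-1}$. There is $p_0>0$ such that, for $\log n/n\ll p\le p_0$, a.a.s. the maximum of $\operatorname{del}_q(H)$ over all $K_r$-free $H\subseteq G(n,p)$ with $\delta(H)\ge\beta pn$ is*
$$\Theta(pn^2)\ \text{ if }\beta<\alpha_{r,q},\qquad \Theta(\min\{pn^2,D\})\ \text{ if }\beta>\alpha_{r,q}.$$

Above the degree threshold, the answer therefore has order
$$\begin{cases}pn^2,&p\le n^{-2/(r+1)},\\ n^{4-r}p^{2-\binom r2},&n^{-2/(r+1)}\le p\le n^{-2/(r+2)},\\ n/p,&p\ge n^{-2/(r+2)}.\end{cases}$$
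The last two expressions coincide for triangles. For $r\ge4$ there is a second transition, and the bound $O(n/p)$ fails in the middle range.

### Method

The main new tool is Lemma 8. It shows that any sufficiently large family of vertices or edges of $H$ constrains a dense model of $H$, even when the family is a vanishing proportion of all vertices or edges. We use it to assign a dense profile to almost every vertex and to bound the codegree of almost every edge, with the optimal number of exceptions. Profiles were used in [ABKR, GH]. For dense models of random structures, see [CG, Ne]. No regularity lemma is needed.

## 2. Set-up and sampling lemmas

Sections 2–6 prove Theorem 1. In these sections, implicit constants depend only on $r$. Put
$$\beta=\alpha+\gamma<1,\quad \varepsilon=\gamma^{c_0},\quad \xi=\sqrt\varepsilon,\quad \eta=(\gamma/r)^r,\quad \Lambda=\varepsilon^{-10r^2},$$
where $c_0=c_0(r)$ is large. Since $\gamma\le1/3$, both $\varepsilon$ and $\xi/(\eta\gamma)$ are smaller than any required constant depending on $r$. It suffices to prove the theorem with $O(\Lambda D)$ deletions.

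If $\lambda<\Lambda$, then a.a.s. $e(G(n,p))\le\max\{pn^2,n\}\le\Lambda D$. We then delete all edges and take $F$ to be a balanced complete $(r-1)$-partite graph. So assume $\lambda\ge\Lambda$, which gives
$$p^2n\ge\Lambda,\qquad p\ge n^{-2/(r+1)},\qquad \varepsilon\ge n^{-1/90}.\tag{1}$$

Let $V=[n]$ and $\Gamma=G(n,p)$. We identify a graph with its edge set and with its adjacency function. The common neighbourhood of a vertex set $b$ is $N_H(b)$, with $N_H(\varnothing)=V$. For a function on a finite set, $\mathbb E$ denotes its average. By (1) and Chernoff's inequality, a.a.s.
$$\text{all degrees of }\Gamma\text{ are }(1\pm\varepsilon)pn,\text{ and if }r\ge4\text{ all codegrees are }(1\pm\varepsilon)p^2n.\tag{2}$$

Let $\Gamma'=G(N,p)$ with $\varepsilon N\ge4$, and fix $X\subseteq[N]$ and $f:X\times[N]\to[-2,2]$. Bernstein's inequality gives
$$\Pr\Big(\Big|\sum_{x,a}f(x,a)(\Gamma'(x,a)-p)\Big|>\varepsilon p|X|N\Big)\le2e^{-\varepsilon^2p|X|N/200}.\tag{3}$$
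Indeed, the diagonal contributes at most $2p|X|$, and each independent edge variable has coefficient at most $4$ in absolute value.

For $g:V^2\to\mathbb R$, write $g(S,T)=\sum_{S\times T}g$ and $\|g\|_+=n^{-2}\max_{S,T}g(S,T)$. For symmetric $G:V^2\to[0,1]$ and $A\subseteq V$, put
$$\hom_s(G,A)=\sum_{a_1,\dots,a_s\in A}\ \prod_{i<j}G(a_i,a_j).$$
If $G,C$ are two such functions and $(G-C)(S,T)\le M$ for all $S,T\subseteq A$, then
$$\hom_s(G,A)\le\hom_s(C,A)+\tbinom s2M|A|^{s-2}.\tag{4}$$
To see this, replace the factors one at a time. With the other variables fixed, $(G-C)(a_i,a_j)$ is multiplied by $f(a_i)f'(a_j)$ for some $[0,1]$-valued $f,f'$. The resulting sum is maximised by indicator functions.

**Lemma 4.** *Fix a finite set $\Sigma$ and a family $\mathcal Z$ of functions $\Sigma\to[-1,1]$, with $\log|\Sigma|,\log|\mathcal Z|\le\varepsilon^{-5}$. With probability at least $1-e^{-N}$, the graph $G(N,p)$ has the following property. For every $\pi:[N]\to\Sigma$, all but at most $\varepsilon^{-8}/p$ vertices $x$ satisfy*
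$$\Big|\sum_{a\in N(x)}z(\pi(a))-p\sum_{a\in[N]}z(\pi(a))\Big|\le\varepsilon pN\quad\text{for all }z\in\mathcal Z.$$

*Proof.* Let $k=\lceil\varepsilon^{-8}/p\rceil$. We may assume $k\le N$. A failure is witnessed by $\pi$, a $k$-set $X$, and a function and a sign for each $x\in X$. There are at most $2^N|\Sigma|^N(2|\mathcal Z|)^N\le e^{4\varepsilon^{-5}N}$ choices. By (3), each is a witness with probability at most $2e^{-\varepsilon^{-6}N/200}$. ∎

The next proof uses the cut-norm sampling idea of [AFKK].

**Lemma 5.** *A.a.s., for every $g:V^2\to[-1,1]$, all but at most $\varepsilon^{-6}p^{-2}$ vertices $x$ satisfy*
$$g(S,T)\le(\|g\|_++20\varepsilon)(pn)^2\quad\text{for all }S,T\subseteq N_\Gamma(x).$$

*Proof.* Round $g$ towards zero to multiples of $\varepsilon$. By (2), it suffices to prove the bound for rounded $g$, with $14\varepsilon$ in place of $20\varepsilon$. Put $k=\lceil\varepsilon^{-6}p^{-2}\rceil\le n$, $t=\lceil\varepsilon^{-2}/p\rceil$ and $\nu=\Gamma/p$.

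Consider all $k$-sets $X$ and all functions on $X\times V$ of the form
$$\widetilde\Phi(x,a)=\min\Big\{2,\Big(\frac1t\sum_{i=1}^tP(a,i)Q(x,i)\Big)_+\Big\},$$
where $P$ takes values in $\varepsilon\mathbb Z\cap[-1,1]$ and $Q$ takes values in $\{0,1,1/p\}$. There are at most $2^n(9/\varepsilon)^{nt}\le e^{\varepsilon^{-3}n/p}$ choices. Since $\varepsilon^2pkn\ge\varepsilon^{-4}n/p$, (3) shows that a.a.s. they all satisfy $|\mathbb E(\nu-1)\widetilde\Phi|\le\varepsilon$.

Now take any rounded $g$ and any functions $f_x:V\to\{0,1,1/p\}$ with $\mathbb Ef_x\le2$, for $x\in X$. Put
$$\Phi(x,a)=(\mathbb E_b\,g(a,b)f_x(b))_+\in[0,2].$$
Sample $b_1,\dots,b_t\in V$ independently, and set $P(a,i)=g(a,b_i)$ and $Q(x,i)=f_x(b_i)$. Each sample mean has variance at most $2/(pt)\le2\varepsilon^2$. Hence $|\Phi-\widetilde\Phi|$ has expectation at most $2\varepsilon$ at each point. By (2), some sample satisfies $\mathbb E(1+\nu)|\Phi-\widetilde\Phi|\le6\varepsilon$. Therefore $\mathbb E\nu\Phi\le\mathbb E\Phi+7\varepsilon$.

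Writing $S'_x=\{a:\Phi(x,a)>0\}$, we deduce that any sets $S_x\subseteq N_\Gamma(x)$ satisfy
$$\mathbb E_{x,a,b}\,g(a,b)\frac{1_{S_x}(a)}p f_x(b)\le\mathbb E_{x,a,b}\,g(a,b)1_{S'_x}(a)f_x(b)+7\varepsilon.$$
Given also $T_x\subseteq N_\Gamma(x)$, apply this first with $f_x=1_{T_x}/p$. Then apply it to the transpose of $g$, the sets $T_x$, and $f_x=1_{S'_x}$. We obtain
$$\mathbb E_{x\in X}\,g(S_x,T_x)\le(\|g\|_++14\varepsilon)(pn)^2.$$
Thus there cannot be $k$ exceptional vertices. ∎

Call a pair $uv$ **$A$-deficient** if $|N_\Gamma(uv)\cap A|<p^2(|A|-\varepsilon n)$.

**Lemma 6.** *If $r\ge4$, then a.a.s. for every $A\subseteq V$ some set of at most $4\varepsilon^{-4}/p$ vertices meets all but at most $2\varepsilon^{-4}p^{-2}$ of the $A$-deficient pairs.*

*Proof.* Put $k=\lceil\varepsilon^{-4}p^{-2}\rceil$ and $\Delta=\lceil1/p\rceil$. Fix a graph $Q$ on $V$ with $k$ edges and maximum degree at most $\Delta$, and let $Y_a=e(Q[N_\Gamma(a)])/(p^2k)$.

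At most $2k\le\varepsilon^2n$ vertices lie in edges of $Q$. For the other vertices $a$, the variables $Y_a$ are independent, with mean $1$ and variance at most
$$\frac{kp^2+2k\Delta p^3}{(p^2k)^2}\le5\varepsilon^4.$$
So $(1-Y_a)_+\in[0,1]$ has mean at most $3\varepsilon^2$. By Hoeffding's inequality, $\sum_{a\in V}(1-Y_a)_+\le\varepsilon n$ except with probability $e^{-\varepsilon^2n}$.

There are at most $n^{2k}$ graphs $Q$, and $k\log n=o(\varepsilon^2n)$ by (1). Hence a.a.s. $\sum_{a\in A}Y_a\ge|A|-\varepsilon n$ for all $Q$ and $A$. In particular, no such $Q$ consists entirely of $A$-deficient pairs.

Take a maximal graph of $A$-deficient pairs with maximum degree at most $\Delta$. It has fewer than $k$ edges, so it has at most $2k/\Delta$ vertices of degree $\Delta$. These vertices meet every other deficient pair. ∎

## 3. Containers for rooted cliques

We use the following result of Campos and Samotij [CS, Theorem A]. It is trivial for $k=1$.

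**Container theorem.** *Let $\mathcal H$ be a $k$-uniform hypergraph on a finite set $\Omega$, and let $0<\tau\le1/(8k^2)$. There is a family of fingerprints $S\subseteq\Omega$, each of size at most $8k^2\tau|\Omega|$ and each with a container $C(S)\subseteq\Omega$, such that:*

- *every independent set $I$ satisfies $S\subseteq I\subseteq C(S)$ for some fingerprint $S$;*
- *for each $S$ there is a family $\mathcal G$ of sets of size at least $2$, with $\sum_{E\in\mathcal G}\tau^{|E|}\le\tau|\Omega|$, such that every edge of $\mathcal H[C(S)]$ contains a member of $\mathcal G$.*

For $j\in\{0,1,2\}$, a $j$-clique is the empty set, a vertex or an edge, respectively. For a family $\mathcal A$ of $j$-cliques of $\Gamma$, let $d_{\mathcal A}(W)=|\{b\in\mathcal A:W\subseteq N_\Gamma(b)\}|$.

**Lemma 7.** *A.a.s., for all $j\le2$, all $3\le v\le r-j$ and all such $\mathcal A$,*
$$n^2p^{1-\binom v2}\sum_{|W|=v}d_{\mathcal A}(W)^2=O\Big(|\mathcal A|\,(p^jn)^{2v}\,\frac{n^jp^{\binom j2}}{\lambda}\Big).$$

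*Proof.* For $j=0$ this follows from $\lambda\le\mu_v$. For $j\ge1$ we count extensions, in the spirit of [Sp].

Fix a $j$-set $b$ and an $\ell$-set $b_0\subseteq b$. Let $X$ count the tuples $(w_1,\dots,w_v,y_1,\dots,y_{j-\ell})$ of distinct vertices outside $b$ such that, with $b'=b_0\cup\{y_1,\dots,y_{j-\ell}\}$:

- every $w_i$ is adjacent to all of $b\cup b'$;
- every $y_i$ is adjacent to the rest of $b'$.

The expectation of $X$ is at most
$$M_\ell=n^{v+j-\ell}p^{(2j-\ell)v+\binom j2-\binom\ell2}.$$

Let $Y$ be a nonempty set of positions in the tuple, with $w$ of the first kind and $i$ of the second. The number of required edges within $b\cup Y$ is $e_Y=(j+i)w+i\ell+\binom i2$. We claim that $2e_Y<(r+1)|Y|$. If $i\le1$, then $e_Y<(j+1)|Y|$, and $2(j+1)\le j+4\le r+1$. If $i=2$, then $j=2$ and $\ell=0$, and
$$2e_Y=8w+2<(w+3)(w+2)\le(r+1)|Y|.$$
This proves the claim. By (1) and integrality, $n^{|Y|}p^{e_Y}\ge n^{1/(r+1)}$.

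Let $k=\lceil3\log n\rceil$, and expand the $k$th moment of $X$ one tuple at a time. Classify each new tuple by the set $Y$ of positions occupied by vertices of earlier tuples. All required edges outside $b\cup Y$ are new. So each tuple contributes a factor of at most
$$M_\ell\Big(1+\sum_{Y\ne\varnothing}\frac{(rk)^{|Y|}}{n^{|Y|}p^{e_Y}}\Big)\le2M_\ell.$$
Thus $\Pr(X>6M_\ell)\le3^{-k}\le n^{-3}$, and a.a.s. $X\le6M_\ell$ for all $b$ and $b_0$.

Counting triples $(b,b',W)$ now gives $\sum_Wd_{\mathcal A}(W)^2=O(|\mathcal A|\sum_\ell M_\ell)$. Finally,
$$n^2p^{1-\binom v2}M_\ell=(p^jn)^{2v}\,n^jp^{\binom j2}/\mu_{v+\ell},$$
and $\mu_{v+\ell}\ge\lambda$ because $3\le v+\ell\le r$. ∎

**Lemma 8.** *A.a.s. the following holds whenever $j\in\{0,1,2\}$ and $s=r-j\ge2$. Let $H\subseteq\Gamma$ be $K_r$-free, and let $\mathcal B$ be a family of at least $\Lambda n^jp^{\binom j2}/\lambda$ $j$-cliques of $H$. Then there are a graph $C$ on $V$ and a subfamily $\mathcal B'\subseteq\mathcal B$ with $|\mathcal B'|\ge\varepsilon^7|\mathcal B|$ such that*
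$$\|H/p-C\|_+\le2\varepsilon\qquad\text{and}\qquad\hom_s(C,N_H(b))\le\varepsilon(p^jn)^s\quad\text{for all }b\in\mathcal B'.$$

*Proof.* By averaging, some set $U$ of $\lceil\varepsilon^3n\rceil$ vertices contains all members of a subfamily $\mathcal A\subseteq\mathcal B$ with $|\mathcal A|\ge\varepsilon^6|\mathcal B|/2$. Let $E_0$ be the set of edges of $H$ meeting $U$. By (2), $|E_0|\le4\varepsilon^3pn^2$.

Let $\mathcal H$ be the hypergraph on $\binom V2$ whose edges are the sets $\binom W2$ with $|W|=s$ and $W\subseteq N_{E_0}(b)$ for some $b\in\mathcal A$. It is determined by $(j,\mathcal A,E_0)$. For $b\in\mathcal A$ we have $N_{E_0}(b)=N_H(b)$. Since $H$ is $K_r$-free, it is independent in $\mathcal H$.

Apply the container theorem with $\tau=\varepsilon^3p$, using a system of containers fixed in advance for each hypergraph. We obtain $S\subseteq H\subseteq C$. The set $R=E_0\cup S$ lies in $\Gamma$ and has size at most $M=\lceil r^4\varepsilon^3pn^2\rceil$.

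*The cut bound.* We take a union bound over all possible data $(j,\mathcal A,E_0,S)$ with $|R|\le M$. A given $R$ arises from at most $3\cdot2^n8^{|R|}$ data, because $\mathcal A\subseteq E_0$ when $j=2$. The data determine $C$. For fixed data and fixed $X,Y\subseteq V$, the event
$$((\Gamma\cap C)\setminus R)(X,Y)>p\,C(X,Y)+\varepsilon pn^2$$
is independent of the event $R\subseteq\Gamma$. By (3), the probability that both events occur for some choice is at most
$$6\cdot8^n e^{-\varepsilon^2pn^2/200}\sum_{i\le M}\binom{n^2}{i}(8p)^i.$$
The sum is at most $(8epn^2/M)^M=\exp(O(\varepsilon^3\log(1/\varepsilon)pn^2))$, so this probability is $o(1)$. Since $H\subseteq\Gamma\cap C$, we get
$$\|H/p-C\|_+\le\varepsilon+2M/(pn^2)\le2\varepsilon.$$

*The clique bound.* Take the family $\mathcal G$ associated with $C$, and discard members contained in no edge of $\mathcal H$. Each remaining member is a graph with at least two edges, so it spans between $3$ and $s$ vertices. Let $\mathcal W_v$ consist of those spanned vertex sets that have size $v$. The weight bound gives $|\mathcal W_v|\le n^2\tau^{1-\binom v2}$. By Cauchy–Schwarz and Lemma 7,
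$$\Big(\sum_{W\in\mathcal W_v}d_{\mathcal A}(W)\Big)^2\le O\big(\varepsilon^{-3\binom r2-6}\Lambda^{-1}\big)|\mathcal A|^2(p^jn)^{2v}\le\varepsilon^4|\mathcal A|^2(p^jn)^{2v}.$$
For $b\in\mathcal A$, every $s$-clique of $C$ in $N_H(b)$ contains a member of some $\mathcal W_v$. In particular, there are no such cliques when $s=2$. Since $|N_H(b)|\le2p^jn$, we obtain
$$\sum_{b\in\mathcal A}\hom_s(C,N_H(b))\le s!\sum_{v=3}^s(2p^jn)^{s-v}\sum_{W\in\mathcal W_v}d_{\mathcal A}(W)=O(\varepsilon^2)|\mathcal A|(p^jn)^s.$$
By Markov's inequality, at least half of $\mathcal A$ satisfies the required bound. Take these members as $\mathcal B'$. ∎

## 4. Few edges have large codegree

From now on, $H\subseteq\Gamma$ is $K_r$-free with $\delta(H)\ge\beta pn$. All the high-probability events we use concern $\Gamma$ alone, so the conclusions hold for all such $H$ simultaneously.

Call an edge $b$ of $H$ **heavy** if
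$$|N_H(b)|\ge\big((r-3)(1-\beta)+\gamma\big)p^2n.$$

**Lemma 9.** *Fewer than $\Lambda D$ edges are heavy.*

*Proof.* For $r=3$ no edge is heavy. Let $r\ge4$ and suppose the assertion fails. Apply Lemma 8 to the heavy edges, obtaining $C$ and $\mathcal B'$ with $|\mathcal B'|\ge\varepsilon^7\Lambda D$. The cut bound shows that $Z=\{a:d_C(a)<(\beta-\xi)n\}$ has size at most $2\xi n$.

Call $a\in N_\Gamma(b)$ *bad for $b$* if $b$ is $N_C(a)$-deficient. For each $a$, the graph $\Gamma[N_\Gamma(a)]$ has maximum degree at most $2p^2n$. By Lemma 6, the number of edges for which $a$ is bad is therefore
$$O\big(\varepsilon^{-4}(p^{-2}+pn)\big)=O(\varepsilon^{-4}p^2D).$$
Here we used $D\ge n/p$ and $D\ge pn^2/\mu_4=p^{-4}$. Summing over $a$, only $O(\varepsilon^{-5}D)$ edges have more than $\varepsilon p^2n$ bad vertices. Lemma 6 and (2) also show that only $O(\varepsilon^{-4}D)$ edges of $\Gamma$ are $(V\setminus Z)$-deficient.

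Choose $b\in\mathcal B'$ of neither kind. By (2), $|N_\Gamma(b)\cap Z|\le(2\xi+2\varepsilon)p^2n$. So all but $3\xi p^2n$ vertices of $N_\Gamma(b)$ are neither bad nor in $Z$. Each such vertex has at most
$$(1+\varepsilon)p^2n-(\beta-\xi-\varepsilon)p^2n\le(1-\beta+2\xi)p^2n$$
non-neighbours in $C[N_\Gamma(b)]$, counting itself.

Build an $(r-2)$-clique of $C$ greedily from these vertices within $N_H(b)$. Since $b$ is heavy, each step offers at least $(\gamma-2r\xi)p^2n\ge\gamma p^2n/2$ choices. As $(\gamma/2)^{r-2}>\varepsilon$, this contradicts Lemma 8. ∎

## 5. Dense models

Write $[y]=\min\{1,y_+\}$ for real $y$, and put $m=\lceil\varepsilon^{-2}\rceil$. The following is a form of the dense model theorem. The proof is the boosting argument, as in [TTV].

**Lemma 10.** *Let $\mathcal F=-\mathcal F$ be a family of $[-1,1]$-valued functions on a finite set, and let $h\ge0$. Suppose that*
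$$\mathbb E\,(h-1)\Big(\frac1m\sum_{i=1}^mf_i\Big)_+\le\varepsilon\quad\text{for all }f_1,\dots,f_m\in\mathcal F.$$
*Then some $\phi=[\varepsilon(f_1+\dots+f_k)]$, with $0\le k<m$ and $f_i\in\mathcal F$, satisfies $|\mathbb E(h-\phi)f|\le2\varepsilon$ for all $f\in\mathcal F$.*

*Proof.* Otherwise, starting from $y_0=0$, we can define $y_k=y_{k-1}+\varepsilon f_k$ for $k\le m$ so that $\mathbb E(h-[y_{k-1}])f_k>2\varepsilon$. Let $\Psi(y)=\int_0^y[t]\,dt$. Then
$$\Psi(y+d)\le\Psi(y)+d[y]+d^2/2,\qquad \Psi(y)\ge y_+-\tfrac12.$$
Thus $\mathbb E(\Psi(y_k)-hy_k)$ drops by more than $\frac32\varepsilon^2$ at each step. It follows that
$$-\tfrac32m\varepsilon^2>\mathbb E(1-h)(y_m)_+-\tfrac12\ge-m\varepsilon^2-\tfrac12,$$
contradicting $m\varepsilon^2\ge1$. ∎

**A model of $H$.** Let $\mathcal F$ consist of the functions $\frac12(s(a)t(b)+t(a)s(b))$ on $V^2$, where $s,t:V\to\{-1,0,1\}$. By (3) and a union bound over at most $9^{nm}$ choices, a.a.s. $\Gamma/p$ satisfies the hypothesis of Lemma 10. Hence so does $H/p$. We obtain a symmetric $G:V^2\to[0,1]$ with
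$$\|H/p-G\|_+\le2\varepsilon,\qquad\|G-H/p\|_+\le2\varepsilon.\tag{5}$$
Moreover, $G(a,b)=\mathsf G(\pi(a),\pi(b))$ for some $\pi:V\to\Sigma=\{-1,0,1\}^{2m}$, where
$$\mathsf G((s,t),(s',t'))=\big[\tfrac\varepsilon2(s\cdot t'+t\cdot s')\big].$$
Write $G_a=G(a,\cdot)$.

**Models of neighbourhoods.** Let $\mathcal Z$ consist of the constant function $1$ on $\Sigma$ and all products of $r-2$ rows of $\mathsf G$. Let $\mathcal Z^*\supseteq\mathcal Z$ consist of all functions $(\frac1m\sum_{i=1}^m\pm z_i)_+$ with $z_i\in\mathcal Z$. These families depend on neither $\Gamma$ nor $H$, and $\log|\mathcal Z^*|=O(m^2)\le\varepsilon^{-5}$. We view their members as functions on $V$ through $\pi$.

Put $\nu_x=\Gamma(x,\cdot)/p$ and $h_x=H(x,\cdot)/p$. By Lemma 4, all but $\varepsilon^{-8}/p$ vertices $x$ satisfy
$$|\mathbb E(\nu_x-1)z|\le\varepsilon\quad\text{for all }z\in\mathcal Z^*.\tag{6}$$
Since $0\le h_x\le\nu_x$, Lemma 10 gives each such $x$ a function $\phi_x:V\to[0,1]$ with
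$$|\mathbb E(h_x-\phi_x)z|\le2\varepsilon\quad\text{for all }z\in\mathcal Z.\tag{7}$$

For $\phi:V\to[0,\infty)$, define $k_0(\phi)=1$ and
$$k_s(\phi)=\mathbb E_{a_1,\dots,a_s}\prod_i\phi(a_i)\prod_{i<j}G(a_i,a_j).$$
A **profile** is a function $\phi:V\to[0,1]$ with $\mathbb E\phi\ge\beta-\xi$ and $k_{r-1}(\phi)\le\xi$. Call $x$ **good** if (6) holds and $\phi_x$ is a profile. Let $V_0=\{a:G_a\text{ is a profile}\}$.

**Lemma 11.** *We have $|V\setminus V_0|=O(\xi n)$, and all but $2\Lambda n/\lambda$ vertices are good.*

*Proof.* Apply Lemma 8 with $\mathcal B=\{\varnothing\}$, which is allowed since $\lambda\ge\Lambda$. By (5), the resulting graph satisfies $\|G-C\|_+\le4\varepsilon$. So (4) gives
$$\mathbb E_a\,k_{r-1}(G_a)=k_r(1)=O(\varepsilon).$$
Also by (5), at most $2\xi n$ rows have $\mathbb EG_a<\beta-\xi$. Markov's inequality now gives the first assertion.

Next, $k_{r-1}(h_x)=\hom_{r-1}(G,N_H(x))/(pn)^{r-1}$. Suppose that at least $\Lambda n/\lambda$ vertices have $k_{r-1}(h_x)>\xi/2$. Applying Lemma 8 to them gives a new graph $C$ with $\|G-C\|_+\le4\varepsilon$, and a subfamily $\mathcal B'$ with
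$$|\mathcal B'|\ge\varepsilon^7\Lambda n/\lambda>\varepsilon^{-6}p^{-2}.$$
By Lemma 5, some $x\in\mathcal B'$ satisfies $(G-C)(S,T)\le24\varepsilon(pn)^2$ for all $S,T\subseteq N_\Gamma(x)$. Then (4) gives $k_{r-1}(h_x)=O(\varepsilon)$, a contradiction.

Finally, suppose that (6) holds and $k_{r-1}(h_x)\le\xi/2$. By (7), $\mathbb E\phi_x\ge\beta-2\varepsilon$. In $k_{r-1}(h_x)$, replace $h_x$ by $\phi_x$ one variable at a time. With the other variables fixed, the test function is a multiple of a product of $r-2$ rows of $G$. By (7) and $\mathbb Eh_x\le2$, the total change is $O(\varepsilon)$. Thus $x$ is good. The number of remaining vertices is at most $\varepsilon^{-8}/p+\Lambda n/\lambda\le2\Lambda n/\lambda$. ∎

## 6. Proof of Theorem 1

Call profiles $\phi,\psi$ **compatible** if $k_{r-2}(\phi\psi)\le\eta$. Part (a) below is a weighted form of an argument of Fox and Wigderson [FW]. Part (c) is a weighted form of a codegree estimate in [Ni].

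**Lemma 12.**

*(a) No $r$ profiles, distinct or not, are pairwise compatible.*

*(b) Every profile is compatible with $G_a$ for at least $(\alpha+\gamma/2)n$ vertices $a\in V_0$.*

*(c) If $\phi,\psi$ are incompatible profiles, then some $z\in\mathcal Z$ satisfies*
$$\mathbb E(1-z)(\phi+\psi-1)\ge(r-3)(1-\beta)+\tfrac32\gamma.$$

*Proof.* Put $\kappa=1-\beta+\xi$. Since $\beta\ge\theta_r+\gamma$,
$$2-(2r-3)\kappa\ge2\gamma.\tag{8}$$
For $\mathbf a\in V^t$ with $t\le r$, put $z_{\mathbf a}=\prod_iG_{a_i}$. If $\mathbf a\in V_0^t$, then $\mathbb Ez_{\mathbf a}\ge1-t\kappa$. By Lemma 11, the other tuples form an $O(\xi)$ proportion of $V^t$.

(a) Given profiles $\phi_1,\dots,\phi_r$ and $J\subseteq\{1,\dots,r\}$, put $\phi_J=\prod_{i\in J}\phi_i$ and $w(J)=k_{r-|J|}(\phi_J)$. Suppose $s=|J|\ge3$ and $w(J)\ge\eta$. Pointwise,
$$\sum_{i\in J}\phi_{J\setminus\{i\}}\ge2-\sum_{i\in J}(1-\phi_i).$$
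Indeed, both sides are multilinear in the values $\phi_i$, and the inequality holds on $\{0,1\}^J$. Consequently, for $\mathbf a\in V_0^{r-s}$,
$$\sum_{i\in J}\mathbb E\,z_{\mathbf a}\phi_{J\setminus\{i\}}\ge2(1-(r-s)\kappa)-s\kappa\ge2\gamma$$
by (8). Multiply by the weight of $\mathbf a$ in $w(J)$ and average. Since $\phi_J\le\phi_{J\setminus\{i\}}$, this gives
$$\sum_{i\in J}w(J\setminus\{i\})\ge2\gamma\big(w(J)-O(\xi)\big)\ge\gamma w(J).$$
So some $i$ has $w(J\setminus\{i\})\ge(\gamma/r)w(J)$. The full index set has $w=1$. Iterating, we reach a pair $J$ with $w(J)\ge(\gamma/r)^{r-2}>\eta$. That pair is incompatible.

(b) We have $\mathbb E_a\,\phi(a)k_{r-2}(\phi G_a)=k_{r-1}(\phi)\le\xi$. So the vertices $a$ with $k_{r-2}(\phi G_a)>\eta$ contribute at most $\xi/\eta$ to $\mathbb E\phi$. The required set therefore has density at least $\beta-\xi/\eta-O(\xi)\ge\alpha+\gamma/2$.

(c) Let $\omega(\mathbf a)$ be the weight of $\mathbf a\in V^{r-2}$ in $k_{r-2}(\phi\psi)$. Then
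$$\mathbb E_{\mathbf a}\,\omega(\mathbf a)\,\mathbb E\,z_{\mathbf a}(\phi+\psi)\le k_{r-1}(\phi)+k_{r-1}(\psi)\le2\xi.$$
Tuples in $V_0^{r-2}$ contribute at least $\eta/2$ to $\mathbb E\omega$. So one of them gives $z=z_{\mathbf a}$ with $\mathbb Ez(\phi+\psi)\le4\xi/\eta$. Hence
$$\mathbb E(1-z)(\phi+\psi-1)\ge(1-2\kappa)+(1-(r-2)\kappa)-4\xi/\eta.$$
By (8), the right side is at least $(r-3)\kappa+2\gamma-4\xi/\eta$, which suffices. ∎

**Deleting edges.** Conditional on $N_\Gamma(u)$, the graph $\Gamma[N_\Gamma(u)]$ is a binomial random graph. Apply Lemma 4 to it, with type set $\Sigma\times\{0,1\}$ and the functions
$$(\sigma,y)\mapsto(1-z(\sigma))(y-\tfrac12),\qquad z\in\mathcal Z.$$
Since $ne^{-pn/2}=o(1)$, a.a.s. the conclusion holds for every $u$. Use the type map $a\mapsto(\pi(a),H(u,a))$. For each good $u$, all but $\varepsilon^{-8}/p$ of its neighbours $v$ then satisfy, for every $z\in\mathcal Z$,
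$$\begin{aligned}\frac1{p^2n}\sum_{a\in N_\Gamma(uv)}(1-z(a))\big(H(u,a)-\tfrac12\big)&\ge\mathbb E(1-z)\big(h_u-\tfrac12\nu_u\big)-2\varepsilon\\&\ge\mathbb E(1-z)\big(\phi_u-\tfrac12\big)-7\varepsilon.\end{aligned}\tag{9}$$
The second inequality uses (6) and (7).

Delete from $H$ all edges with an endpoint that is not good, all edges for which (9) fails in either direction, and all heavy edges. By Lemmas 9 and 11, their number is at most
$$\frac{2\Lambda n}{\lambda}\cdot2pn+\frac{\varepsilon^{-8}n}{p}+\Lambda D=O(\Lambda D).$$

Let $uv$ be a surviving edge. Pointwise,
$$(1-z(a))(H(u,a)+H(v,a)-1)\le H(u,a)H(v,a).$$
Adding (9) in the two directions therefore gives
$$\frac{|N_H(uv)|}{p^2n}\ge\mathbb E(1-z)(\phi_u+\phi_v-1)-14\varepsilon\quad\text{for all }z\in\mathcal Z.$$
Since $uv$ is not heavy, Lemma 12(c) shows that $\phi_u$ and $\phi_v$ are compatible.

**The graph $F$.** Take $V$ together with $M$ new copies of each $a\in V_0$. Label each good $x\in V$ by $\phi_x$, each other vertex of $V$ by an arbitrary profile, and each copy of $a$ by $G_a$. Join two distinct vertices when their labels are compatible.

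The resulting graph $F$ contains every surviving edge. It is $K_r$-free by Lemma 12(a). By Lemma 12(b), $\delta(F)\ge(\alpha+\gamma/2)Mn-1$, whereas $|F|\le(M+1)n$. Thus $\delta(F)>\alpha|F|$ for large $M$. This proves Theorem 1. ∎

## 7. Templates and sharpness

### Proof of Corollary 2

For $0<\rho<\gamma$, apply Theorem 1 with $\alpha=\theta_r+\rho$ and margin $\gamma-\rho$. Write $\delta(F)=(1-\kappa)|F|$. Independent sets of $F$ have size at most $\kappa|F|$, so the triangle-free part $F'$ in (D1) satisfies
$$\frac{\delta(F')}{|F'|}\ge1-\frac{\kappa}{1-(r-3)\kappa}>\frac13.$$
By (D2), $F$ maps to $K_{r-3}\vee T$ for some $T$ with
$$\frac{\kappa}{1-(r-3)\kappa}\ge\frac{2L(T)-1}{3L(T)}.$$
Rearranging gives
$$\theta_r+\rho<1-\kappa\le\theta_r+\frac1{(2r-3)L_r(T)}.$$
Hence $L_r(T)<1/((2r-3)\rho)$. Since $L_r(T)$ is an integer, a fixed $\rho$ close enough to $\gamma$ gives the first assertion. Taking $\rho=\gamma/2$ gives the second. ∎

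### Proof of Theorem 3

The upper bounds follow from $e(G(n,p))=O(pn^2)$, Theorem 1 and (D3). The lower bounds extend constructions in [ABKR, GH]. Constants may now depend on $r,q,\beta$.

We first record a standard fact. Fix a graph $Q$ with $\chi(Q)>q$, and take a balanced blow-up of $Q$ on between $n/r$ and $n$ vertices. Keep each edge independently with probability $p'$, where $p'n$ exceeds a large constant. Then a.a.s. the resulting graph $B_0$ satisfies
$$\operatorname{del}_q(B_0)=\Omega(p'n^2).\tag{10}$$
Indeed, in any $q$-colouring, two adjacent classes have the same most frequent colour. By Chernoff's inequality and a union bound over at most $4^n$ pairs of sets, any two sets occupying at least a $1/q$ proportion of adjacent classes have $\Omega(p'n^2)$ edges between them.

If $\beta<\alpha_{r,q}$, then (D3) provides a $K_r$-free $Q$ with $\chi(Q)>q$ and $\delta(Q)>\beta|Q|$. Intersect $\Gamma=G(n,p)$ with a spanning balanced blow-up of $Q$. A.a.s. the result has minimum degree at least $\beta pn$, and (10) gives the required bound.

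It remains to obtain $\Omega(\min\{pn^2,D\})$ for any $\beta<\frac{r-2}{r-1}$. Fix $\sigma>0$ with $\beta+4r\sigma<\frac{r-2}{r-1}$, and put
$$d=\frac{\sigma pn}{\max\{1,\lambda\}}\ge\sigma\min\{pn,1/p\}.$$
For small $p_0$ and large $n$, this exceeds any required constant. Split $V$ into nearly equal parts $V_1,\dots,V_{r-1}$.

*A sparse graph inside $V_1$.* Fix a triangle-free $Q$ with $\chi(Q)>q$, and place a balanced blow-up of $Q$ on $V_1$. Retain each edge of $\Gamma$ in this blow-up independently with probability $d/(4pn)$. By (10), the resulting graph $B_0$ has $\operatorname{del}_q(B_0)=\Omega(dn)$.

For $X\subseteq V_1$, the number $Y_X$ of edges of $B_0$ meeting $X$ is binomial with mean at most $d|X|/4$. So $e^{Y_X}$ has expectation at most $e^{d|X|/2}$. By Markov's inequality and a union bound, a.a.s. $Y_X\le d|X|/2+n$ for all $X$.

Taking $X$ to be the set of vertices of degree above $d$ gives $\sum_x(d_{B_0}(x)-d)_+\le2n$. Deleting at most $3n$ edges therefore leaves a triangle-free graph $B$ with
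$$\Delta(B)\le d,\qquad \operatorname{del}_q(B)=\Omega(dn).$$

*Destroying cliques without changing $B$.* Add to $B$ all edges of $\Gamma$ between different parts, and call these *cross edges*. Choose $s\in\{3,r\}$ with $\mu_s=\lambda$. An *obstacle* is a copy of $K_s$ consisting of an edge of $B$ and one vertex from each of $V_2,\dots,V_{s-1}$. Every $K_r$ has two vertices in $V_1$ and one in each other part, so it contains an obstacle.

Conditional on $B$, the expected number of obstacles through any given vertex is at most $d\mu_s\le\sigma pn$. Let $k=\lceil3\sigma pn\rceil$. As in the disjointness lemma of Erdős and Tetali [ET], the probability that the vertex lies in $k$ obstacles with pairwise disjoint sets of cross edges is at most
$$(\sigma pn)^k/k!\le(e/3)^k=o(1/n).$$

Take a maximal family of obstacles with pairwise disjoint sets of cross edges, and delete all their cross edges. By maximality, the resulting graph $H$ has no obstacle, so it is $K_r$-free. A.a.s. every vertex has cross degree $(\frac{r-2}{r-1}+o(1))pn$ before this deletion and loses at most $3r\sigma pn$ edges. Hence $\delta(H)\ge\beta pn$. Finally $B\subseteq H$, so
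$$\operatorname{del}_q(H)=\Omega(dn)=\Omega(\min\{pn^2,D\}).\qquad∎$$
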